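\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cone}{\mathscr{C}^1}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\hh}{\widetilde{h}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Mixing for parabolic perturbations]{A short proof of mixing for parabolic
perturbations of unipotent flows on compact quotients of $\SL(3,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
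Ravotti proved that certain small perturbations $U+\beta Z$ of unipotent vector
fields on compact quotients of $\SL(3,\R)$ generate parabolic, mixing flows,
provided that they have a positive $\Cone$ invariant density. We give a short
proof of this theorem. Mixing follows from one integration by parts and the mean
ergodic theorem, and ergodicity is a consequence rather than an intermediate step.
A further computation of a few lines shows that the perturbation need not be small.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 37A25, 37A17, 37C40.}

\maketitle

\section{Introduction}

This note concerns mixing for non-homogeneous parabolic flows, whose derivatives
grow at most polynomially in time. The best understood examples are time-changes of
unipotent flows. For horocycle flows, their mixing goes back to Kushnirenko
\cite{kushnirenko} and Marcus \cite{marcus}, and rates were obtained by Forni and
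Ulcigrai \cite{FU}; for more general unipotent flows, see Simonelli
\cite{simonelli} and Ravotti \cite{ravotti:poly}. In all these cases ergodicity is
inherited from the homogeneous flow, since the orbits are unchanged.

In \cite{ravotti}, Ravotti introduced perturbations which do change the orbits.
They live on compact quotients of $\SL(3,\R)$ and are generated by
$\tU=U+\beta Z$, where $U$ and $Z$ are commuting unipotent vector fields and
$\beta$ is a function. He showed that the flow is parabolic, ergodic and mixing if
it has a positive $\Cone$ invariant density and a derivative of $\beta$ is small.
These examples have recently motivated the rigidity results of Ravotti and Wei
\cite{RW}. The proof in \cite{ravotti}, the only one we know of, has three stages.
The limits of a family of sheared arcs are identified by compactness arguments and
derivative bounds for ergodic averages; ergodicity is deduced by a version of the
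Mautner phenomenon; and ergodicity is then used to equidistribute sheared arcs,
which gives mixing.

We replace all three stages by a single estimate. The flow shears a third direction
$W$ along a time-change $\tZ$ of $Z$, at a mean rate $\ell$ which is, a priori,
only an invariant function. Integrating by parts along $W$ shows that the
correlations of $\tZ f$ with $\ell g$ tend to zero for all $\Cone$ functions $f$
and $g$. The choice $g=1$ shows that $\ell$ is constant, and then the same
statement is mixing, as long as $\ell\neq0$. This last condition is obvious under
Ravotti's smallness assumption, and we show that it always holds. We use only
first derivatives of $\beta$ and of the density. The only results from ergodic
theory that we quote are the theorems of Moore and von Neumann.

Several ingredients come from earlier work. The field $\tZ$, the shearing formula
and the triangular structure behind parabolicity are from \cite[\S\S3--4]{ravotti};
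we derive them again below. Integration by parts along the sheared direction, with
coboundaries as observables, appears in \cite{FU} and \cite{ravotti}. The idea of
dividing a commutator by $t$ and passing to a strong limit is that of the mixing
criterion of Tiedra de Aldecoa \cite{tiedra}, in the simplified form of Richard and
Tiedra de Aldecoa \cite[Proposition~2.1]{RT}; for skew products, compare Iwanik,
Lema\'nczyk and Rudolph \cite{ILR}. That criterion is stated for bounded
commutators, whereas ours is a first-order differential operator, so we argue
directly. Our contribution is to see that this method makes a separate proof of
ergodicity unnecessary, and to remove the smallness assumption.

The theorem is stated in \S\ref{s:prelim}. Parabolicity and the shearing formula
are proved in \S\ref{s:pullbacks}, and mixing in \S\ref{s:mixing}. This completes
the proof of the theorem as stated in \cite{ravotti}. The computation needed for
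large perturbations is left to \S\ref{s:nonzero}.

\section{Preliminaries}\label{s:prelim}

Let $\Gamma$ be a cocompact lattice in $\SL(3,\R)$, let
$\M=\Gamma\backslash\SL(3,\R)$, and let $\omega$ be the Haar probability measure.
All functions are real-valued. We regard each $V\in\mathfrak{sl}(3,\R)$ as the
vector field on $\M$ with flow $\varphi^V_s(\Gamma g)=\Gamma g\exp(sV)$. This flow
preserves $\omega$, so
\begin{equation}\label{eq:parts}
\int_\M (Vf)\,g\ \omega=-\int_\M f\,(Vg)\ \omega
\qquad\text{for all } f,g\in\Cone(\M).
\end{equation}
By Moore's theorem \cite{moore}, $\{\varphi^V_s\}_{s\in\R}$ is ergodic for $\omega$
whenever the subgroup $\exp(\R V)$ is not relatively compact.

Let $E_{i,j}$ be the elementary matrices, and let $\mathscr{B}$ be the basis of
$\mathfrak{sl}(3,\R)$ formed by the $E_{i,j}$ with $i\neq j$ and by two diagonal
matrices. Give $E_{i,j}$ the \emph{degree} $j-i$, and diagonal matrices the degree
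$0$. Degrees lie between $-2$ and $2$, and they add under Lie brackets. We use the
Riemannian metric on $\M$ for which $\mathscr{B}$ is orthonormal.

\begin{defin}
A $\Cone$ flow $\{\varphi_t\}_{t\in\R}$ on $\M$ is \emph{parabolic} if, for some
$n$, we have $\norm{D\varphi_t}_\infty=O(|t|^n)$ as $|t|\to\infty$.
\end{defin}

Let $Z=E_{1,3}$, the only element of $\mathscr{B}$ of degree $2$, and fix
\[
U=c_{1,2}E_{1,2}+c_{2,3}E_{2,3}+c_{1,3}E_{1,3},
\qquad (c_{1,2},c_{2,3})\neq(0,0).
\]
Since $[U,E_{2,3}]=c_{1,2}Z$ and $[U,E_{1,2}]=-c_{2,3}Z$, we can choose
$W\in\{E_{1,2},E_{2,3}\}$ so that
\begin{equation}\label{eq:heis}
[U,W]=-cZ\quad\text{with } c\neq0,\qquad [U,Z]=[W,Z]=0.
\end{equation}

\begin{thm}\label{thm:main}
Let $\beta\in\Cone(\M)$, and let $\{\hh_t\}_{t\in\R}$ be the flow of
$\tU=U+\beta Z$. Assume that it preserves a measure $\tom=\lambda\omega$, where
$\lambda\colon\M\to\R_{>0}$ is of class $\Cone$. Then the flow is parabolic, with
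$\norm{D\hh_t}_\infty=O(|t|^4)$, and it is ergodic and mixing for $\tom$.
\end{thm}

The main theorem of \cite{ravotti} is this statement under the additional assumption
\begin{equation}\label{eq:small}
\norm{W\beta}_\infty<|c|.
\end{equation}
From now on we work under the hypotheses of Theorem~\ref{thm:main}, and we scale
$\lambda$ so that $\tom$ is a probability measure.

\begin{remark}
Our proof of mixing uses only \eqref{eq:parts}, \eqref{eq:heis} and the ergodicity
of $Z$. It therefore applies unchanged to any three smooth volume-preserving vector
fields on a closed manifold which satisfy \eqref{eq:heis}, with $Z$ ergodic. An
extension of this kind to other semisimple groups is suggested in
\cite[Remark~1]{ravotti}.
\end{remark}

\section{Computation of the pull-backs}\label{s:pullbacks}

By \eqref{eq:parts}, the invariance of $\tom$ gives $U\lambda+Z(\beta\lambda)=0$.
In terms of the vector field $\tZ=\lambda^{-1}Z$, this reads
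\begin{equation}\label{eq:density}
\tU(\lambda^{-1})=\tZ\beta.
\end{equation}
For $V\in\mathscr{B}$, the Leibniz rule gives
\begin{equation}\label{eq:bracket}
[\tU,V]=[U,V]+\beta[Z,V]-(V\beta)Z.
\end{equation}
Taking $V=Z$ and $V=W$, and using \eqref{eq:heis} and \eqref{eq:density}, we find
\begin{equation}\label{eq:two}
[\tU,\tZ]=0,\qquad [\tU,W]=-\kappa\tZ,
\qquad\text{where } \kappa=\lambda\,(c+W\beta).
\end{equation}

The pull-back of a vector field $V$ is
$(\hh_t^*V)(p)=D\hh_{-t}\big(V(\hh_t(p))\big)$. For a function $u$, we have
$\hh_t^*(uV)=(u\circ\hh_t)\,\hh_t^*V$. If $V$ is of class $\Cone$, the variational
equation of the $\Cone$ field $\tU$ gives the usual formula
\begin{equation}\label{eq:lie}
\frac{\diff}{\diff t}\,\hh_t^*V=\hh_t^*[\tU,V].
\end{equation}
Hence \eqref{eq:two} integrates to
\begin{equation}\label{eq:pull}
\hh_t^*\tZ=\tZ,\qquad \hh_t^*W=W-a_t\tZ,
\qquad\text{where } a_t=\int_0^t\kappa\circ\hh_\tau\diff\tau.
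\end{equation}
Thus $W=\hh_t^*W+a_t\,\hh_t^*\tZ$. Applying both sides to $f\circ\hh_t$, with
$f\in\Cone(\M)$, we obtain the \emph{shearing formula}
\begin{equation}\label{eq:shear}
W(f\circ\hh_t)=(Wf)\circ\hh_t+a_t\cdot(\tZ f)\circ\hh_t.
\end{equation}

\begin{prop}\label{p:parabolic}
We have $\norm{D\hh_t}_\infty=O(|t|^4)$ as $|t|\to\infty$.
\end{prop}

\begin{proof}
We show, by downward induction on $k$, that
$\norm{\hh_t^*V}_\infty=O\big((1+|t|)^{2-k}\big)$ for every $V\in\mathscr{B}$ of
degree $k$. For $k=2$, the field $\hh_t^*Z=(\lambda\circ\hh_t)\tZ$ is uniformly
bounded. For $k\leq1$, formula \eqref{eq:bracket} writes $[\tU,V]$ as a
combination, with bounded coefficients, of elements of $\mathscr{B}$ of degree at
least $k+1$. By induction, the right-hand side of \eqref{eq:lie} is
$O\big((1+|t|)^{1-k}\big)$, and integrating in $t$ proves the claim. Since
$\mathscr{B}$ is a frame and $k\geq-2$, it follows that
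$\norm{D\hh_{-t}}_\infty=O\big((1+|t|)^4\big)$ for all $t\in\R$.
\end{proof}

\section{Ergodicity and mixing}\label{s:mixing}

Write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}_2$ for the inner product and
the norm of $L^2(\tom)$. By von Neumann's mean ergodic theorem, there is an
$\hh_t$-invariant function $\ell\in L^2(\tom)$ such that
\begin{equation}\label{eq:vN}
\norm{a_t/t-\ell}_2\to0\qquad\text{as } t\to\infty.
\end{equation}

\begin{prop}\label{p:nonzero}
The function $\ell$ is not the zero element of $L^2(\tom)$.
\end{prop}

Under assumption \eqref{eq:small} this is immediate: $\kappa$ has the sign of $c$
everywhere, so $\int_\M\ell\ \tom=\int_\M\kappa\ \tom\neq0$. The general case is
proved in \S\ref{s:nonzero}.

\begin{lemma}\label{l:dense}
A function $v\in L^2(\tom)$ is orthogonal to $\{\tZ f: f\in\Cone(\M)\}$ if and only
if it is constant. Hence this space is dense among the functions of zero mean in
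$L^2(\tom)$.
\end{lemma}

\begin{proof}
We have $\langle\tZ f,v\rangle=\int_\M(Zf)\,v\ \omega$, which vanishes if $v$ is
constant. Conversely, if it vanishes for all $f\in\Cone(\M)$, then
\[
\frac{\diff}{\diff s}\int_\M(f\circ\varphi^Z_s)\,v\ \omega
=\int_\M Z(f\circ\varphi^Z_s)\,v\ \omega=0
\]
for all such $f$. So $v$ is $\varphi^Z_s$-invariant, and it is constant by Moore's
theorem.
\end{proof}

\begin{prop}\label{p:mixing}
The flow $\{\hh_t\}_{t\in\R}$ is mixing, and hence ergodic.
\end{prop}

\begin{proof}
Let $f,g\in\Cone(\M)$. Multiply \eqref{eq:shear} by $g$, integrate against
$\tom=\lambda\omega$, and use \eqref{eq:parts}:
\[
\big\langle(\tZ f)\circ\hh_t,\,a_tg\big\rangle
=-\int_\M(f\circ\hh_t)\,W(\lambda g)\ \omega
-\big\langle(Wf)\circ\hh_t,\,g\big\rangle.
\]
The right-hand side is bounded uniformly in $t$. Divide by $t$. Since $\tZ f$ and
$g$ are bounded, \eqref{eq:vN} allows us to replace $a_t/t$ by $\ell$, and we get
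\begin{equation}\label{eq:key}
\lim_{t\to\infty}\big\langle(\tZ f)\circ\hh_t,\,\ell g\big\rangle=0.
\end{equation}

Take first $g=1$. As $\ell$ is invariant, the inner product in \eqref{eq:key} equals
$\langle\tZ f,\ell\rangle$ for every $t$, so it is zero. By Lemma~\ref{l:dense},
$\ell$ is a constant, and by Proposition~\ref{p:nonzero} this constant is not zero.

We may therefore cancel $\ell$ in \eqref{eq:key}, which gives
$\langle u\circ\hh_t,g\rangle\to0$ for $u=\tZ f$ and $g\in\Cone(\M)$. Composition
with $\hh_t$ is an isometry of $L^2(\tom)$, so by Lemma~\ref{l:dense} the
convergence extends to all $u,g\in L^2(\tom)$ with $\int_\M u\ \tom=0$. This is
mixing.
\end{proof}

Propositions \ref{p:parabolic} and \ref{p:mixing} together give
Theorem~\ref{thm:main}.

\section{Proof of Proposition \ref{p:nonzero}}\label{s:nonzero}

We show that the perturbation does not change the Haar average of the shear,
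measured in the direction $Z$. Using the definitions of $a_t$ and $\kappa$ together
with \eqref{eq:density}, and then \eqref{eq:shear} with $f=\beta$, we compute
\[
\frac{\diff}{\diff t}\big(a_t\cdot\lambda^{-1}\circ\hh_t\big)
=c+(W\beta)\circ\hh_t+a_t\cdot(\tZ\beta)\circ\hh_t
=c+W(\beta\circ\hh_t).
\]
The last term has zero $\omega$-integral by \eqref{eq:parts}. Since $a_0=0$, it
follows that
\[
\int_\M a_t\cdot\lambda^{-1}\circ\hh_t\ \omega=ct .
\]
Hence $|c|\leq(\min\lambda)^{-2}\norm{a_t/t}_2$ for all $t>0$. Letting $t\to\infty$,
we conclude that $\norm{\ell}_2\geq|c|(\min\lambda)^2>0$. \qed

\end{document}
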